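\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Rigidity of critical circle maps via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guarino, Martens and de Melo that the irrational rotation number and the odd criticality determine a smooth critical circle map up to $C^1$ conjugacy, and up to $C^{1+\alpha}$ conjugacy for almost every rotation number. Their analysis of almost parabolic orbits is replaced by an elementary maximum principle. The proof needs three derivatives instead of four.
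\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $d\ge3$. In this paper a \emph{critical circle map} is an orientation preserving $C^3$ homeomorphism $f$ of $S^1=\R/\Z$ with a single critical point $c$, near which $f=f(c)+\phi^d$ for some $C^3$ local diffeomorphism $\phi$ vanishing at $c$. By a theorem of Yoccoz \cite{Yo}, such a map is minimal whenever its rotation number is irrational. Two of them with the same irrational rotation number are therefore conjugate, and exactly one conjugacy matches their critical points. The rigidity problem asks how smooth this conjugacy is. Guarino, Martens and de Melo \cite{GMM} proved the following theorem for $C^4$ maps. Here and below, \emph{universal} means depending only on $d$.

\begin{maintheorem}[Rigidity]\label{A}
Let $f$ and $g$ be $C^3$ critical circle maps of criticality $d$ with a common irrational rotation number $\rho$, and let $h$ be the conjugacy from $f$ to $g$ that matches the critical points. Then:
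\begin{enumerate}
\item $h$ is a diffeomorphism of class $C^1$.
\item $|Dh(x)-Dh(c)|=O(|x-c|^\alpha)$ at the critical point $c$ of $f$, where $\alpha>0$ is universal.
\item If the denominators $q_n$ of the convergents of $\rho$ satisfy $\log q_n=O(n)$, then $h$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$.
\end{enumerate}
\end{maintheorem}

The condition in (3) holds for Lebesgue almost every $\rho$ \cite{Kh}. In particular it holds on the full measure set of \cite[Section 4.4]{FM1}, which is the set used in \cite{GMM}. Some condition is necessary, even for real analytic maps \cite{Av}.

The real analytic case is due to de Faria and de Melo \cite{FM1,FM2}, Yampolsky \cite{Ya}, Khmelev and Yampolsky \cite{KY}, and Khanin and Teplinsky \cite{KT}. Guarino and de Melo \cite{GM} treated $C^3$ maps of bounded type. The case of $C^3$ maps of unbounded type was left open in \cite[Remark 1.1]{GMM}, and we know of no later treatment of it.

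As in \cite{GMM}, the main work is a theorem about renormalization, which was also proved there for $C^4$ maps.

\begin{maintheorem}[Exponential convergence]\label{B}
There is a universal $\lambda\in(0,1)$ such that any $f$ and $g$ as in Theorem \ref{A} satisfy
$$d_2\big(\cR^nf,\cR^ng\big)\le C(f,g)\,\lambda^n\quad\text{for all }n,$$
where $d_2$ is the $C^2$ distance between critical commuting pairs.
\end{maintheorem}

\subsection{Strategy of the proof of Theorem \ref{B}}
Besides the real bounds, we quote two results. Renormalizations of real analytic pairs converge together exponentially fast (Theorem \ref{analytic}), and $\cR^nf$ is exponentially $C^0$-close to a real analytic pair (Theorem \ref{shadow}). Both predate \cite{GMM} and are quoted there as well. To combine them one needs the \emph{key lemma} of \cite{GMM}: on pairs with the same irrational rotation number, renormalization is Lipschitz, with a constant independent of the combinatorics. This is the difficult step, because one renormalization involves an arbitrarily long orbit of a map $\eta$ whose graph is almost tangent to the diagonal. Its proof takes up Sections 5--10 of \cite{GMM}. Ours rests on two observations.

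\begin{enumerate}
\item \emph{A maximum principle} (Proposition \ref{max}). Take two orbits, of two $C^2$-close maps, whose first points are close and whose last points are close. Consider the index at which the orbits are farthest apart, and the index at which the ratio of their steps is largest. Uniform concavity of $\eta$ near the diagonal bounds both extrema at once, whatever the length of the orbits.
\item \emph{Graphs must cross} (Lemma \ref{sync}). Two circle homeomorphisms with the same irrational rotation number agree at some point. For suitable first return maps, this point provides two orbits to which (1) applies.
\end{enumerate}

These two arguments replace Yoccoz's lemma on almost parabolic maps, the standard families, the orbit deformation estimates and the order on commuting pairs used in \cite{GMM}. They also require bounds on only \emph{one} of the two pairs, so we need no real bounds for the analytic approximations. An interpolation inequality replaces Section 11 and the appendix of \cite{GMM}. No result of \cite{GMM} is used.

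In \cite{GMM}, Theorem \ref{A} is deduced from Theorem \ref{B} by quoting \cite{FM1} and \cite{KT}. A reader content with that may stop after Section \ref{Sconv}. The maximum principle also gives a short direct deduction, which we include.

\begin{remark}
Several ideas are borrowed. The comparison with analytic maps in Section \ref{Sconv} follows de Melo and Pinto \cite{MP} and \cite{GM,GMM}. The key lemma, the notions of control and synchronization, and the insight that monotonicity of the rotation number forces synchronization come from \cite{GMM}. Proposition \ref{comp} is a form of the Sandwich Lemma of Martens \cite{Ma}. Uniform concavity near the diagonal is one of the regularity conditions of \cite{KT}, and Section \ref{Srig} follows the general scheme of \cite{FM1,KT}.
\end{remark}

Section \ref{Sprel} collects definitions and quoted results. In Section \ref{Scont} we derive the bounds we need and state the key lemma, which is proved in Sections \ref{Smax} to \ref{Slip}. Theorems \ref{B} and \ref{A} are proved in Sections \ref{Sconv} and \ref{Srig}.

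We write $|J|$ for the length of an interval, and $\|F\|_r$ for the largest of the sup norms of $F,DF,\dots,D^rF$. The letter $C$ denotes positive constants, which may change from line to line. They are universal, except that in statements about a $K$-controlled pair they may depend on $K$. The same applies to the meaning of ``$\e$ is small''. They never depend on the rotation number.

\section{Preliminaries}\label{Sprel}

\subsection{Real bounds}
Let $f$ be a critical circle map with irrational rotation number $[a_0,a_1,\dots]$. Put $q_0=1$, $q_1=a_0$ and $q_{n+1}=a_nq_n+q_{n-1}$, and let $I_n$ be the closest return interval with endpoints $c$ and $f^{q_n}(c)$. The intervals
$$f^k(I_n),\quad 0\le k<q_{n+1},\qquad\text{and}\qquad f^k(I_{n+1}),\quad 0\le k<q_n,$$
are the \emph{atoms} of the dynamical partition $\cP_n$. The atoms of $\cP_{n+1}$ inside $I_n$ are
\begin{equation}\label{split}
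I_{n+2}\qquad\text{and}\qquad f^{q_n+iq_{n+1}}(I_{n+1}),\quad 0\le i<a_{n+1}.
\end{equation}
For $m\ge n$ and $k<q_{n+1}$, the map $f^k$ carries the atoms of $\cP_m$ inside $I_n$ onto those inside $f^k(I_n)$.

\begin{theorem}[Herman, \'Swi\c{a}tek; see {\cite[Section 3]{FM1}}]\label{real}
There is a universal $K_0$ such that, for every such $f$ and all $n\ge n_0(f)$:
\begin{enumerate}
\item $|I|\le K_0|J|$ for adjacent atoms $I,J$ of $\cP_n$;
\item $Df^{j}(x)\le K_0\,Df^{j}(y)$ for $x,y\in f(I_n)$ and $0\le j<q_{n+1}$.
\end{enumerate}
\end{theorem}

Every atom of $\cP_n$ contains at least two atoms of $\cP_{n+2}$. So (1) gives a universal $\theta<1$ such that, for $m\ge n\ge n_0(f)$,
\begin{equation}\label{mesh}
|U|\le C\theta^{m-n}|J|\quad\text{if }U\in\cP_m,\ J\in\cP_n,\ U\subset J.
\end{equation}

\subsection{Critical commuting pairs and renormalization}
A \emph{critical commuting pair} $\zeta=(\eta,\xi)$ consists of increasing $C^3$ maps $\eta:[0,\xi(0)]\to\R$ and $\xi:[\eta(0),0]\to\R$, where $\eta(0)<0<\xi(0)$. Each has a single critical point, at $0$ and of criticality $d$, and they have $C^3$ extensions that commute near $0$. We identify pairs that differ by a linear change of coordinate.

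Put $x_i=\eta^i(\xi(0))$. By commutation, the image of $\xi$ is $[x_1,x_0]$. The pair is \emph{renormalizable with period} $a\ge1$ if $x_{a+1}<0<x_a$. In that case $\eta$ has no fixed point, so $\eta<\id$. The \emph{renormalization} $\cR\zeta$ is
$$\big(\eta^a\circ\xi|_{[\eta(0),0]},\ \eta|_{[0,x_a]}\big)$$
conjugated by $x\mapsto-x/x_a$. All our pairs are infinitely renormalizable. Their successive periods are the partial quotients of an irrational number $\rho=\rho(\zeta)$, the \emph{rotation number}. As for circle maps, the orbits of $\zeta$ are ordered like those of the pair of translations $(x-\rho,\,x+1)$.

For a circle map, $\cR^nf$ is the pair $(f^{q_{n+1}}|_{I_n},f^{q_n}|_{I_{n+1}})$, in the affine coordinate where $c=0$ and $I_{n+1}=[-1,0]$. Its period is $a_{n+1}$, and $\cR(\cR^nf)=\cR^{n+1}f$. Other conventions differ by a reflection or a shift of the index, which affects none of the theorems.

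Let $\tau(\zeta)=\xi(0)/|\eta(0)|$. The M\"obius map
$$M_\tau(x)=\frac{(1+\tau)x}{2\tau+(\tau-1)x}$$
sends $-1,0,\tau$ to $-1,0,1$. Scaling $\zeta$ so that $\eta(0)=-1$, and then conjugating by $M_{\tau(\zeta)}$, gives the \emph{normal form} of $\zeta$, whose branches are defined on $[0,1]$ and $[-1,0]$. \emph{From now on $\eta$, $\xi$ and $x_i$ refer to the normal form}, and tildes mark the corresponding objects for a second pair $\tilde\zeta$. The $C^r$ distance is
$$d_r(\zeta,\tilde\zeta)=\max\big\{|\tilde\tau-\tau|,\ \|\tilde\eta-\eta\|_r,\ \|\tilde\xi-\xi\|_r\big\}.$$

\subsection{Real analytic pairs}
A sequence of real analytic pairs converges in the $C^\omega$ topology if the branches converge uniformly on fixed complex neighbourhoods of the limiting domains. In particular, the normal forms of the pairs in a $C^\omega$-compact set are $C^3$-bounded. The next result comes from \cite{FM2,Ya,KY}; we use it as stated in \cite[Theorem 2.3]{GM}.

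\begin{theorem}\label{analytic}
There is a universal $\lambda_1\in(0,1)$ with the following property. For each $C^\omega$-compact set $\cK$ of real analytic pairs there is $C_{\cK}$ such that
$$d_2(\cR^k\zeta,\cR^k\tilde\zeta)\le C_{\cK}\lambda_1^k$$
for all $k\ge0$ and all $\zeta,\tilde\zeta\in\cK$ with the same irrational rotation number.
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{GM}}]\label{shadow}
There are a universal $\lambda_0\in(0,1)$ and a $C^\omega$-compact set $\cK$ of real analytic pairs with the following property. For each $C^3$ critical circle map $f$ with any irrational rotation number, there are $C_f$ and pairs $f_n\in\cK$ such that $\rho(f_n)=\rho(\cR^nf)$ and $d_0(\cR^nf,f_n)\le C_f\lambda_0^n$ for all $n$.
\end{theorem}

\subsection{Technical tools}
If $F$ is a homeomorphism from a compact interval $J$ onto its image, $[F|J]$ denotes the increasing homeomorphism of $[0,1]$ obtained by identifying $J$ and $F(J)$ affinely with $[0,1]$. The point $0$ corresponds to the left endpoint of $J$, except that for $J=I_n$ it corresponds to $c$.

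The Schwarzian derivative $SF=D^3F/DF-\frac32(D^2F/DF)^2$ satisfies the chain rule $S(F\circ G)=(SF\circ G)(DG)^2+SG$. Moreover
\begin{equation}\label{psi}
D^2\psi=-\tfrac12\,\psi\,SF,\quad\text{where }\psi=(DF)^{-1/2}.
\end{equation}

Suppose that $F,\tilde F$ are defined on an interval containing the images of $G,\tilde G$. The chain rule and the mean value theorem give
\begin{equation}\label{chain}
\|\tilde F\circ\tilde G-F\circ G\|_2\le C'\big(\|\tilde F-F\|_2+\|F\|_3\,\|\tilde G-G\|_2\big),
\end{equation}
where $C'$ depends only on a bound for $\|G\|_2$ and $\|\tilde G\|_2$. No third derivative of $\tilde F$ or $\tilde G$ appears here.

\section{Controlled pairs and real bounds}\label{Scont}

We first show that the renormalizations of a $C^3$ map are $C^3$-bounded. The same computation shows that their Schwarzian derivative is negative, which is classical \cite[Appendix A]{FM1}.

\begin{lemma}\label{iterates}
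Let $f$ be a critical circle map with irrational rotation number. For large $n$ and $1\le k\le q_{n+1}$, the map $F=F_{n,k}=[f^k|I_n]$ satisfies $\|F\|_3\le C$ and $SF<0$ on $(0,1]$. Moreover
$$DF(t)=t^{d-1}e^{\gamma(t)},\quad\text{where }\gamma=\gamma_{n,k}\text{ satisfies }\|\gamma\|_1\le C.$$
In particular $|F(U)|\ge|U|^d/C$ for every interval $U\subset[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{iterates}]
Write $F(t)=\Phi(\phi_n(t)^d)$, where $\Phi=[f^{k-1}|f(I_n)]$, with $0$ corresponding to $f(c)$, and $\phi_n=[\phi|I_n]$. Note that $\phi_n\to\id$ in $C^3$. Near $c$ we have $Sf=S\phi-\frac{d^2-1}{2}(D\phi/\phi)^2$. Hence there is $B=B(f)$ such that
$$\dist(x,c)^{-2}-B\le-Sf(x)\le d^2\dist(x,c)^{-2}+B\quad\text{for all }x\ne c.$$
If $x\in f(I_n)$ corresponds to $t\in[0,1]$, then
$$S\Phi(t)=\sum_{j=1}^{k-1}Sf\big(f^{j-1}(x)\big)\,\big(Df^{j-1}(x)\,|f(I_n)|\big)^2.$$
By Theorem \ref{real}(2), the last factor is comparable to $|f^j(I_n)|^2$. By Theorem \ref{real}(1), all points of $f^j(I_n)$ are at comparable distances from $c$. Also $\sum_j|f^j(I_n)|^2\to0$, by \eqref{mesh}. Therefore, uniformly in $t$ and $k$ as $n\to\infty$,
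\begin{equation}\label{Sigma}
\frac{\Sigma}{C}-o(1)\le-S\Phi(t)\le C\Sigma+o(1),\qquad\Sigma=\sum_{j=1}^{k-1}\frac{|f^j(I_n)|^2}{\dist(f^j(I_n),c)^2}.
\end{equation}
The function $\psi=(D\Phi)^{-1/2}$ lies between $1/C$ and $C$. At some point, $D^2\psi$ equals $4(\psi(0)-2\psi(\frac12)+\psi(1))$, so $|S\Phi|\le C$ at that point by \eqref{psi}. Now \eqref{Sigma} gives $\Sigma\le C$, and then $-C\le S\Phi\le o(1)$ everywhere. By \eqref{psi} again $\|\psi\|_2\le C$. Thus $\|\Phi\|_3\le C$ and $\|F\|_3\le C$.

For large $n$, the Schwarzian derivative of $t\mapsto\phi_n(t)^d$ is at most $-1$ on $(0,1]$, so $SF\le o(1)-1<0$. Finally,
$$e^{\gamma(t)}=d\cdot D\Phi\big(\phi_n(t)^d\big)\cdot\big(\phi_n(t)/t\big)^{d-1}\cdot D\phi_n(t),$$
and each factor is $C^1$-bounded and bounded away from zero.
\end{proof}

\begin{definition}\label{control}
Let $K>1$. A pair of period $a$ is \emph{$K$-controlled} if $1/K\le\tau\le K$ and its normal form satisfies:
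\begin{itemize}
\item $\|\eta\|_3\le K$ and $\|\xi\|_3\le K$;
\item $D\eta(x)\ge x^{d-1}/K$ and $S\eta(x)<0$ for $x\in(0,1]$;
\item $x_0-x_1\ge1/K$ and $x_a\ge1/K$.
\end{itemize}
\end{definition}

\begin{prop}\label{controlled}
There is a universal $K$ such that, for every critical circle map $f$ with irrational rotation number, $\cR^nf$ is $K$-controlled for all large $n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{controlled}]
The intervals $I_{n-1},\dots,I_{n+2}$ have comparable lengths, and $I_{l+1}\subset f^{q_{l+1}}(I_l)\subset I_l\cup I_{l+1}$ for each $l$. So $\tau$ is comparable to $1$, and the branches of $\cR^nf$ are $F_{n,q_{n+1}}$ and a restriction of $F_{n-1,q_n}$, up to affine maps whose slopes are comparable to $\pm1$. The intervals $[0,x_a]$ and $[x_1,x_0]$ correspond to $I_{n+2}$ and $f^{q_n}(I_{n+1})$. All the conditions now follow from Lemma \ref{iterates}, since conjugation by $M_\tau$ only changes the constants and preserves the sign of the Schwarzian derivative.
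\end{proof}

Write $u=\id-\eta$. This is a positive function on $[0,1]$, with $u(0)=1$ and $u(1)=x_0-x_1$.

\begin{lemma}\label{basic}
Let $\zeta$ be $K$-controlled, and let $\delta=1/(100K^2)$.
\begin{enumerate}
\item $|x-y|/C\le|\eta(x)-\eta(y)|\le C|x-y|$ for $x\in[x_a,1]$ and $y\in[0,1]$.
\item $u\ge1/C$ on $[x_1,x_0]$ and on $[x_a,x_{a-1}]$.
\item If $u(w)\le\delta$, then $D^2\eta\le-\delta$ and $D\eta\ge1/K$ on $[w,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{basic}]
(1) The upper bound is clear. For the lower bound, $|\eta(x)-\eta(y)|\ge|x^d-y^d|/(dK)\ge x^{d-1}|x-y|/(dK)$.

(2) If $y\in[x_{i+1},x_i]$ and $i<a$, then by (1)
$$u(y)=(y-x_{i+1})+\big(\eta(x_i)-\eta(y)\big)\ge(x_i-x_{i+1})/C.$$
Now use $x_0-x_1\ge1/K$ and $K(x_{a-1}-x_a)\ge x_a-x_{a+1}\ge1/K$.

(3) By the mean value theorem, $D\eta(y)=1+(1-u(w))/w\ge3/2$ for some $y\in(0,w)$. On the other hand $D\eta(w)\le5/4$. Indeed, otherwise $Du\le-1/8$ on $[w,w+\frac1{8K}]\cap[0,1]$, and then either $u(1)\le\delta$ or $u(w+\frac1{8K})<0$, both of which are impossible.

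Thus $\psi=(D\eta)^{-1/2}$ satisfies $\psi(w)-\psi(y)\ge1/20$. It is convex by \eqref{psi}, so $D\psi\ge1/20$ on $[w,1]$. On this interval $D\eta$ is therefore decreasing, so $D\eta\ge D\eta(1)\ge1/K$, and $D^2\eta=-2(D\eta)^{3/2}D\psi\le-\delta$.
\end{proof}

The next four sections prove the following version of \cite[Lemma 4.1]{GMM}. Only the first pair is assumed to be controlled.

\begin{lemma}[Key lemma]\label{key}
For every $K>1$ there are $\e_0>0$ and $L>1$ such that, if $\zeta$ is $K$-controlled, $\rho(\tilde\zeta)=\rho(\zeta)$ and $d_2(\zeta,\tilde\zeta)\le\e_0$, then
$$d_2(\cR\zeta,\cR\tilde\zeta)\le L\,d_2(\zeta,\tilde\zeta).$$
\end{lemma}

\section{A maximum principle for orbits}\label{Smax}

In this section and the next, $\zeta$ is $K$-controlled and $\tilde\zeta$ is any pair with $\|\tilde\eta-\eta\|_2\le\e$.

\begin{definition}
Let $y_0>\dots>y_m$ and $\tilde y_0>\dots>\tilde y_m$, with $m\ge1$, be orbits of $\eta$ and $\tilde\eta$ in $[0,1]$. They are \emph{$\e$-synchronized} if
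$$y_0\in[x_1,x_0],\qquad y_m\in[x_a,x_{a-1}],\qquad|\tilde y_0-y_0|\le\e,\qquad|\tilde y_m-y_m|\le\e.$$
\end{definition}

We write $\Delta_i=\tilde y_i-y_i$, and we denote the steps by $\ell_i=u(y_i)$ and $\tilde\ell_i=\tilde u(\tilde y_i)$.

\begin{prop}[Maximum principle]\label{max}
If the orbits are $\e$-synchronized and $\e$ is small, then
$$|\Delta_i|\le C\e\quad\text{and}\quad\big|\log(\tilde\ell_i/\ell_i)\big|\le C\e\qquad\text{for }0\le i\le m.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{max}]
Assume $\e\le\delta/2$, and let $N=\lceil2/\delta\rceil$. Call an index $i$ \emph{inner} if $0<i<m-N$, and \emph{outer} otherwise.

\smallskip\noindent\emph{Outer indices.} By Lemma \ref{basic} we have $\ell_0,\ell_m\ge1/C$ and, for $i<m$,
\begin{equation}\label{step}
\ell_{i+1}/C\le\ell_i\le C\ell_{i+1},\qquad|\Delta_i|\le C(|\Delta_{i+1}|+\e).
\end{equation}
Going back at most $N$ steps from $m$, we get $|\Delta_i|\le C\e$ and $\ell_i\ge1/C$ for every outer index. Since $|\tilde\ell_i-\ell_i|\le\e+C|\Delta_i|$, both estimates hold for these indices.

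\smallskip\noindent\emph{Concavity.} Suppose now that there are inner indices. In each orbit, one of the $N$ steps with indices $m-N,\dots,m-1$ has length at most $1/N\le\delta/2$. At the starting point of that step, $u\le\delta$. Lemma \ref{basic}(3) then gives an interval $W$, containing $y_j$ and $\tilde y_j$ for all $j\le m-N$, on which
\begin{equation}\label{W}
\begin{gathered}
D^2\eta,\ D^2\tilde\eta\le-\delta/2,\qquad D\eta,\ D\tilde\eta\ge1/(2K),\\
|D\tilde\eta-D\eta|\le\e,\qquad|D^2\tilde\eta(x')-D^2\eta(x)|\le\e+K|x'-x|.
\end{gathered}
\end{equation}
The rest of the proof uses no other estimate on the maps. Since \eqref{W} is symmetric in $\eta$ and $\tilde\eta$, we may exchange their roles.

\smallskip\noindent\emph{Positions.} Suppose that $|\Delta_j|$ is largest at an inner index $i$. We may assume $\Delta=\Delta_i>0$. Since $\Delta_{i-1}\le\Delta$, the point $z=\tilde y_{i-1}-\Delta$ lies in $(y_i,y_{i-1}]$. The function $v(x)=\tilde\eta(x+\Delta)-\eta(x)-\Delta$ satisfies
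$$v(y_i)=\Delta_{i+1}-\Delta\le0,\qquad v(z)=y_i-\eta(z)\ge0.$$
So $Dv(x)\ge0$ for some $x\in(y_i,z)$. Both $x$ and $x+\Delta$ lie in $W$, whence
$$0\le D\tilde\eta(x+\Delta)-D\eta(x)\le\e-\delta\Delta/2.$$
Thus $\Delta\le2\e/\delta$, which proves the first estimate.

\smallskip\noindent\emph{Steps.} Suppose that $|\log(\tilde\ell_j/\ell_j)|$ is largest at an inner index $i$. We may assume $s=\tilde\ell_i/\ell_i>1$. Let $A$ be the affine map, of slope $s$, that sends $y_i,y_{i+1}$ to $\tilde y_i,\tilde y_{i+1}$. Since $\tilde\ell_{i-1}\le s\ell_{i-1}$, the point $z=A^{-1}(\tilde y_{i-1})$ lies in $(y_i,y_{i-1}]$. The function $v=\tilde\eta\circ A-A\circ\eta$ satisfies
$$v(y_{i+1})=s\ell_{i+1}-\tilde\ell_{i+1}\ge0,\qquad v(y_i)=0,\qquad v(z)=s\big(y_i-\eta(z)\big)\ge0.$$
So $D^2v(x)\ge0$ for some $x\in(y_{i+1},z)$. Both $x$ and $Ax$ lie in $W$, where the second derivatives are negative. Hence $s\,|D^2\tilde\eta(Ax)|\le|D^2\eta(x)|$, and \eqref{W} gives
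$$(s-1)\,\delta/2\le\e+K|Ax-x|.$$
Now $|x-y_i|\le\max\{\ell_i,\ell_{i-1}\}\le2K\ell_i$ and $(s-1)\ell_i=\Delta_i-\Delta_{i+1}$. By the first estimate,
$$|Ax-x|\le|\Delta_i|+2K|\Delta_i-\Delta_{i+1}|\le C\e.$$
Therefore $s-1\le C\e$.
\end{proof}

\section{Composition}\label{Scomp}

For $0\le i<m$ put $J_i=[y_{i+1},y_i]$ and $A_i(t)=y_{i+1}+t\ell_i$, and let
$$T_i=[\eta^i|J_0]=A_i^{-1}\circ\eta^i\circ A_0.$$

\begin{prop}\label{comp}
If the orbits are $\e$-synchronized and $\e$ is small, then $\|T_i\|_3\le C$ and $\|\tilde T_i-T_i\|_2\le C\e$ for $0\le i<m$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{comp}]
Write $[\eta|J_i]=\id+\varphi_i$. Then $\varphi_i$ vanishes at $0$ and $1$, and
$$D^2\varphi_i=\frac{\ell_i^2}{\ell_{i+1}}\,D^2\eta\circ A_i.$$
So \eqref{step} and Proposition \ref{max} give $\|\varphi_i\|_3\le C\ell_i$ and $\|\tilde\varphi_i-\varphi_i\|_2\le C\e\ell_i$.

We have $T_0=\id$ and $T_{i+1}=T_i+\varphi_i\circ T_i$. Let $r\in\{1,2,3\}$. Once the derivatives of lower order are known to be bounded, the chain rule gives
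$$\|D^rT_{i+1}\|_0\le(1+C\ell_i)\|D^rT_i\|_0+C\ell_i.$$
Since $\sum_{i<m}\ell_i\le1$, we get $\|T_i\|_3\le C$, and in the same way $\|\tilde T_i\|_2\le C$. Now \eqref{chain} yields
$$\|\tilde T_{i+1}-T_{i+1}\|_2\le(1+C\ell_i)\|\tilde T_i-T_i\|_2+C\e\ell_i,$$
and we use $\sum_{i<m}\ell_i\le1$ once more.
\end{proof}

\section{Synchronization}\label{Ssync}

\begin{lemma}\label{sync}
Let $\zeta$ be $K$-controlled with period $a$, let $\rho(\tilde\zeta)=\rho(\zeta)$, and let $\e=d_2(\zeta,\tilde\zeta)$ be small. Then $|\tilde x_a-x_a|\le C\e$. Hence the orbits $x_0,\dots,x_a$ and $\tilde x_0,\dots,\tilde x_a$ are $C\e$-synchronized.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sync}]
We have $\tilde x_0=x_0=1$ and $|\tilde x_1-x_1|\le\e$, so we may assume $a\ge2$. Let $b=\eta^{-1}(0)\in(x_a,x_{a-1})$. By Lemma \ref{basic}(1), $|\tilde b-b|\le C\e$. For $t\in[0,1]$ put
$$z(t)=\eta^{a-1}\circ\xi\circ\eta(bt),\qquad
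G(t)=\begin{cases}z(t)/b&\text{if }z(t)\le b,\\ 1+\eta(z(t))/b&\text{if }z(t)>b.\end{cases}$$
The function $z$ increases from $x_a$ to $x_{a-1}$. So $G$ is continuous and increasing, with $G(0)=x_a/b\in(0,1)$ and $G(1)=G(0)+1$. It therefore extends to a lift of a circle homeomorphism, namely the rescaled first return map of $\zeta$ to $[0,b)$. Its translation number is the same as for the pair $(x-\rho,x+1)$, where $\rho=\rho(\zeta)$, and for that pair $G(t)=t+1/\rho-a$.

Thus $G$ and $\tilde G$ have the same irrational translation number. The translation number is strictly monotone at irrational values \cite[Section 11.1]{KH}, so neither $G<\tilde G$ nor $\tilde G<G$ holds everywhere. Choose $t\in[0,1]$ with $G(t)=\tilde G(t)$.

If this common value is at most $1$, then $|\tilde z(t)-z(t)|\le|\tilde b-b|$. Otherwise $|\tilde\eta(\tilde z(t))-\eta(z(t))|\le|\tilde b-b|$, and we apply Lemma \ref{basic}(1). In both cases $|\tilde z(t)-z(t)|\le C\e$. So the orbits
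$$y_i=\eta^i\circ\xi\circ\eta(bt),\qquad\tilde y_i=\tilde\eta^i\circ\tilde\xi\circ\tilde\eta(\tilde bt),\qquad0\le i\le a-1,$$
are $C\e$-synchronized. Since $x_1\in[y_1,y_0]$, we have
$$x_{a-1}=A_{a-2}\circ T_{a-2}\circ A_0^{-1}(x_1)$$
in the notation of Section \ref{Scomp}, and likewise with tildes. As $\ell_0\ge1/C$, Propositions \ref{max} and \ref{comp} give $|\tilde x_{a-1}-x_{a-1}|\le C\e$. One more iterate finishes the proof.
\end{proof}

\section{The Lipschitz estimate}\label{Slip}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\e=d_2(\zeta,\tilde\zeta)$. By Lemma \ref{sync}, Propositions \ref{max} and \ref{comp} apply to the orbits $y_i=x_i$ and $\tilde y_i=\tilde x_i$, $0\le i\le a$. In the decomposition
$$\nu:=\eta^a\circ\xi=\eta\circ A_{a-1}\circ T_{a-1}\circ(A_0^{-1}\circ\xi),$$
the last factor maps $[-1,0]$ onto $[0,1]$, and the others are defined on $[0,1]$. Each of the four factors is $C^3$-bounded, and is within $C\e$ of its counterpart for $\tilde\zeta$ in the $C^2$ norm. By \eqref{chain}, $\|\nu\|_3\le C$ and $\|\tilde\nu-\nu\|_2\le C\e$.

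The normal form of $\cR\zeta$ is the conjugate of $(\nu,\eta|_{[0,x_a]})$ by $-M_{x_a}$, and $\tau(\cR\zeta)=1/M_\tau^{-1}(x_a)$. These M\"obius maps depend smoothly on their parameters, and we have $\tau,x_a\in[1/K,K]$, $|\tilde\tau-\tau|\le\e$ and $|\tilde x_a-x_a|\le C\e$. Applying \eqref{chain} again, we obtain $d_2(\cR\zeta,\cR\tilde\zeta)\le C\e$.
\end{proof}

\section{Exponential convergence}\label{Sconv}

\begin{proof}[Proof of Theorem \ref{B}]
Take $K$ from Proposition \ref{controlled}, and then $\e_0$ and $L$ from Lemma \ref{key}. Let $f_m,g_m\in\cK$ be given by Theorem \ref{shadow}. The normal forms of $\cR^mf$, $\cR^mg$, $f_m$ and $g_m$ are $C^3$-bounded. The interpolation inequality $\|v\|_2\le C\|v\|_0^{1/3}\|v\|_3^{2/3}$ therefore gives a constant $B=B(f,g)$ such that
$$d_2(\cR^mf,f_m)\le B\lambda_0^{m/3}\quad\text{and}\quad d_2(\cR^mg,g_m)\le B\lambda_0^{m/3}.$$

Fix a universal integer $N$ with $L\lambda_0^{N/3}\le1/2$. Given a large $n$, put $k=\lfloor n/(N+1)\rfloor$ and $m=n-k\ge Nk$. Then $BL^k\lambda_0^{m/3}\le B2^{-k}\le\e_0$, and all the pairs $\cR^{m+j}f$, $j\ge0$, are $K$-controlled. By induction, Lemma \ref{key} gives
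$$d_2(\cR^{m+j}f,\cR^jf_m)\le BL^j\lambda_0^{m/3}\le B2^{-k}\quad\text{for }0\le j\le k.$$
The same holds for $g$. Since $\rho(f_m)=\rho(g_m)$, Theorem \ref{analytic} and the triangle inequality give
$$d_2(\cR^nf,\cR^ng)\le2B\,2^{-k}+C_{\cK}\lambda_1^k.$$
This proves Theorem \ref{B} with $\lambda=\max\{1/2,\lambda_1\}^{1/(N+1)}$.
\end{proof}

\section{Rigidity}\label{Srig}

Let $f$, $g$ and $h$ be as in Theorem \ref{A}. Tildes now refer to $g$, and all levels $n,m$ are large. We write $\e_n$ for bounds of the form $C(f,g)\mu^n$ with $\mu<1$ universal; both constants may change from line to line. For an interval $J$ put
$$\sigma(J)=\log\frac{|h(J)|}{|J|}.$$

\begin{lemma}\label{level}
Let $k=q_n+iq_{n+1}$ with $0\le i<a_{n+1}$. Then each of
$$|\sigma(I_n)-\sigma(I_{n+1})|,\qquad|\sigma(f^k(I_{n+1}))-\sigma(I_{n+1})|,\qquad\|\tilde\gamma_{n+1,k}-\gamma_{n+1,k}\|_0$$
is at most $\e_n$.
\end{lemma}

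\begin{proof}[Proof of Lemma \ref{level}]
Let $\zeta=\cR^nf$ and $\tilde\zeta=\cR^ng$. The first quantity is $|\log(\tilde\tau/\tau)|$, so it is bounded by Theorem \ref{B}. By that theorem and Lemma \ref{sync}, Propositions \ref{max} and \ref{comp} apply to the orbits $x_j$ and $\tilde x_j$, with $\e=\e_n$.

In the affine coordinate of $\cR^nf$, the interval $f^k(I_{n+1})$ is $M_\tau^{-1}(J_i)$. With $w=(DM_\tau^{-1})\circ A_i$ we have
$$|M_\tau^{-1}(J_i)|=\ell_i\int_0^1w,\qquad[M_\tau^{-1}|J_i](t)=\int_0^tw\Big/\int_0^1w.$$
Proposition \ref{max} gives $|\log(\tilde w/w)|\le\e_n$ and $|\log(\tilde\ell_i/\ell_i)|\le\e_n$, which bounds the second quantity.

Up to a reflection of $[0,1]$, the map $F=F_{n+1,k}$ is the composition of $[\xi\circ M_\tau|[-1,0]]$, $T_i$ and $[M_\tau^{-1}|J_i]$. Each factor is $C$-Lipschitz and uniformly within $\e_n$ of its counterpart, so $\|\tilde F-F\|_0\le\e_n$. Let $\beta$ be the third quantity. By Lemma \ref{iterates}, $|\tilde\gamma-\gamma|\ge\beta/2$ on some interval of length $\beta/C$. Integrating $D\tilde F-DF=t^{d-1}(e^{\tilde\gamma}-e^\gamma)$ over that interval gives $\beta^{d+1}\le C\|\tilde F-F\|_0$.
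\end{proof}

If an interval $J$ is a union of atoms of $\cP_m$, let $\omega_m(J)$ be the maximum of $|\sigma(U)-\sigma(J)|$ over these atoms $U$. The same bound then holds for every interval $U\subset J$ that is a union of atoms.

\begin{lemma}\label{transport}
Let $m\ge n$ and $1\le k<q_{n+1}$, and let the interval $U\subset I_n$ be a union of atoms of $\cP_m$. Identify $I_n$ with $[0,1]$. Then there is $t\in U$ such that
$$\big|\sigma(f^k(U))-\sigma(f^k(I_n))-(\tilde\gamma_{n,k}-\gamma_{n,k})(t)\big|\le C\omega_m(I_n).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{transport}]
Put $\omega=\omega_m(I_n)$, $F=F_{n,k}$ and $H=[h|I_n]$. Let $A:U\to H(U)$ be increasing and affine, so that $|\log DA|\le\omega$. If $t$ is an endpoint of $U$, then $t=0$ or $[0,t]$ is a union of atoms, so $e^{-\omega}t\le At\le e^\omega t$. These inequalities extend to all $t\in U$ by linearity. By Cauchy's mean value theorem, there is an interior point $t$ of $U$ with
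\begin{align*}
\sigma(f^k(U))-\sigma(f^k(I_n))&=\log\frac{|\tilde F(AU)|}{|F(U)|}\\
&=\log DA+(d-1)\log\frac{At}{t}+\tilde\gamma(At)-\gamma(t).
\end{align*}
To conclude, use $\|\tilde\gamma\|_1\le C$ and $|At-t|\le|\log(At/t)|\le\omega$.
\end{proof}

\begin{prop}\label{cauchy}
If $V\in\cP_{m-1}$ contains $V'\in\cP_m$, then $|\sigma(V')-\sigma(V)|\le\e_m$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{cauchy}]
By \eqref{split} and the two lemmas,
$$\omega_m(I_n)\le\e_n+C\max\{\omega_m(I_{n+1}),\omega_m(I_{n+2})\}\quad\text{for }n<m.$$
Since $\omega_m(I_m)=\omega_m(I_{m+1})=0$, downward induction gives $\omega_m(I_n)\le C^{m-n}\e_n$.

Let $n\le m-2$. The atom of $\cP_n$ containing $V$ is $f^k(I_l)$ for some $l\in\{n,n+1\}$ and $k<q_{l+1}$. So $V=f^k(U)$ and $V'=f^k(U')$, where $U'\subset U\subset I_l$ are atoms of $\cP_m$ and $\cP_{m-1}$. If $k\ge1$, apply Lemma \ref{transport} to $U$ and to $U'$, and subtract. Since $\tilde\gamma_{l,k}-\gamma_{l,k}$ is $C$-Lipschitz, we get from \eqref{mesh} that
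$$|\sigma(V')-\sigma(V)|\le C\omega_m(I_l)+C|U|/|I_l|\le C^{m-n}\e_n+C\theta^{m-n}.$$
For $k=0$ this holds by the definition of $\omega_m$. Now take $m-n=\lfloor\kappa m\rfloor$, where $\kappa>0$ is a small enough universal constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $h_m$ be the map that is affine on each atom of $\cP_m$ and agrees with $h$ at the endpoints. Then $h_m\to h$ uniformly. By Proposition \ref{cauchy}, the step functions $\log Dh_m$ converge uniformly, outside the forward orbit of $c$, to a bounded function $\sigma_\infty$. So $h$ is a primitive of $e^{\sigma_\infty}$, and
\begin{equation}\label{osc}
|\sigma_\infty-\sigma(V)|\le\e_m\quad\text{on each }V\in\cP_m.
\end{equation}

(1) By \eqref{osc}, $\sigma_\infty$ has one-sided limits at every point, and they are the logarithms of the one-sided derivatives of $h$. The two limits agree outside the forward orbit of $c$. They agree at $c$ because $\sigma(I_m)-\sigma(I_{m+1})\to0$, so $h$ is differentiable at $c$. The identity
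$$\frac{h(f(x))-h(f(c))}{f(x)-f(c)}=\bigg(\frac{\tilde\phi(h(x))}{\phi(x)}\bigg)^{d}$$
shows that $h$ is differentiable at $f(c)$. By the conjugacy equation it is then differentiable at every $f^k(c)$. So $\sigma_\infty$ extends continuously to the circle, and $h$ is a $C^1$ diffeomorphism.

(2) If $x\in I_m\setminus I_{m+2}$, then $|\sigma_\infty(x)-\sigma_\infty(c)|\le C(f,g)\mu^m$ by \eqref{osc}. Also $|x-c|\ge|I_{m+2}|\ge K_0^{-m}/C(f)$ by Theorem \ref{real}. So we may take $\alpha=\log(1/\mu)/\log K_0$.

(3) We need a crude lower bound for the lengths of the atoms. For a $K$-controlled pair of period $a$, let $\beta=\min u\le1$. We claim that $\beta\ge1/(Ca^2)$. If the minimum is attained at $0$ or $1$, then $\beta\ge1/K$. Otherwise Taylor's formula gives $u\le(K+1)\beta$ on an interval of length $\sqrt\beta$. The orbit of its right endpoint leaves this interval within $a+1$ steps, so $(a+1)(K+1)\beta\ge\sqrt\beta$. This proves the claim.

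Thus the atoms \eqref{split} have length at least $|I_n|/(Ca_{n+1}^2)$. By Lemma \ref{iterates}, every atom of $\cP_{n+1}$ occupies a proportion at least $1/(Ca_{n+1}^{2d})$ of the atom of $\cP_n$ containing it. Suppose that $\log q_n=O(n)$. Since $a_1\cdots a_m\le q_{m+1}$, there is $\Lambda>1$ such that all atoms of $\cP_m$ are longer than $\Lambda^{-m}$, for large $m$. Two points with $\Lambda^{-m-1}<|x-y|\le\Lambda^{-m}$ then lie in the same atom of $\cP_m$ or in adjacent ones. By \eqref{osc} and continuity, $|\sigma_\infty(x)-\sigma_\infty(y)|\le\e_m$. Hence $\log Dh=\sigma_\infty$ is H\"older continuous.
\end{proof}

\end{document}
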